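\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ev}{\mathrm{ev}}
\begin{document}

\title{Genuinely nonlinear systems of conservation laws of Temple class,
Belyi maps and congruences in $P^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems of $n$ conservation laws with straight rarefaction curves or, equivalently, congruences of lines in $P^{n+1}$ with planar developable surfaces. To every Belyi map $P^1\to P^1$ of degree $n\ge 3$ we attach an explicit genuinely nonlinear system of this class without Riemann invariants. For $n\ge4$ we prove a converse: a primitive system is either linearly degenerate, or comes from an indecomposable Belyi map, or is one explicit degeneration of these. Real strictly hyperbolic primitive genuinely nonlinear systems with $n\ge 4$ exist exactly when $n$ is prime. They correspond to Chebyshev polynomials and power maps.
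\end{abstract}

\section{Introduction}

A strictly hyperbolic system of conservation laws
\begin{equation}\label{cons}
u^i_t=f^i(u)_x,\qquad i=1,\dots,n,
\end{equation}
is of {\it Temple class} if its rarefaction curves are straight lines in the $u$-space. This condition arose in Temple's description of systems whose shock and rarefaction curves coincide \cite{Te}. The standard examples have a complete set of Riemann invariants, and the analytic literature usually makes this part of the definition \cite{Se}. However, it does not follow from straightness.

Agafonov and Ferapontov \cite{AF96} attached to (\ref{cons}) the congruence of lines $z^i=u^iz^0-f^i(u)$ in $P^{n+1}$. They proved that the system is of Temple class if and only if the developable surfaces of the congruence are planar. They also identified projective transformations of the congruence with affine and reciprocal transformations of the system. Systems related in this way will be called {\it equivalent}.

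The case $n=2$ was settled in \cite{AF96}. For $n=3$, Temple systems without Riemann invariants were constructed in \cite{AF99} from cubic hypersurfaces in $P^4$. Using a theorem of Blaschke and Walberer \cite{BW}, Agafonov \cite{Ag} proved that there are no others, so these systems depend on ten parameters. The linearly degenerate Temple systems, or {\it T-systems}, were classified for $n=3$ in \cite{AF01} and studied for larger $n$ in \cite{AF05,DM}. For genuinely nonlinear systems without Riemann invariants and $n\ge4$, we know of no earlier classification, and of no examples other than those assembled from three-component ones. This is the case treated here.

\medskip
{\bf Example 1.} The equations of Langmuir chromatography have the form
\begin{equation}\label{chrom}
u^a_t=\bigl(a\,h(u)\,u^a\bigr)_x ,
\end{equation}
where $a$ runs over $n$ distinct nonzero numbers and $h=1/(1+\sum u^a)$. This is a Temple system with $n$ Riemann invariants.

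\medskip
{\bf Example 2.} Keep the form (\ref{chrom}), but take
\begin{equation}\label{cheb}
u^k_t=\Bigl(\sin^2\frac{\pi k}{2n}\;h\,u^k\Bigr)_x,\qquad
h^{-n}=\prod_{k\ \rm even}(u^k)^{d_k}+\prod_{k\ \rm odd}(u^k)^{d_k},
\end{equation}
where $k=1,\dots,n$, $d_k=2$ for $k<n$, and $d_n=1$. In the positive octant this system is strictly hyperbolic, genuinely nonlinear and of Temple class. For $n\geq3$ it has no Riemann invariants.

\medskip
{\bf Example 3.} The system
\begin{equation}\label{power}
\Bigl(\rho_k\sin\bigl(\phi+\tfrac{\pi k}{n}\bigr)\Bigr)_t=
\Bigl(\rho_k\cos\bigl(\phi+\tfrac{\pi k}{n}\bigr)\Bigr)_x,\qquad
\rho_1\cdots\rho_n=\sin n\phi,
\end{equation}
has the same properties near a general state.

\medskip
Both are instances of one construction. Let $R(S)$ be a {\it Belyi map} of degree $n$, that is, a rational function with no critical values other than $0,1,\infty$. By the Riemann--Hurwitz formula, $\Sigma=R^{-1}\{0,1,\infty\}$ consists of $n+2$ points. Let $d_a$ be the multiplicity of $R$ at $a\in\Sigma$. In the torus with homogeneous coordinates $y_a$, $a\in\Sigma$, consider the hypersurface
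\begin{equation}\label{tri}
N_0+N_1=N_\infty,\qquad N_\tau=\prod_{R(a)=\tau}y_a^{d_a}.
\end{equation}
Choose the coordinate $S$ so that $0,\infty\in\Sigma$. Put $y_0=1$, $y_\infty=1/h$ and $y_a=u^a$ for the other $n$ points. Then (\ref{tri}) defines $h(u)$. We call (\ref{chrom}) with this $h$ the {\it Belyi system} of $R$.

\begin{theorem}\label{T1}
For $n\ge3$, every Belyi system is a genuinely nonlinear system of Temple class without Riemann invariants. Its characteristic speeds are $h\lambda_1,\dots,h\lambda_n$, where the $\lambda_j$ are the $n$ distinct roots of $R(\lambda)=N_0/N_\infty$. If two Belyi systems are equivalent, their maps agree up to M\"obius transformations of the source and the target.
\end{theorem}

To state the converse, let a line $\ell$ of a Temple congruence move along a rarefaction curve of the $i$th family. It stays in a plane $\Pi_i$. Its foci $p_j$, $j\ne i$, move on an algebraic curve $C_i\subset\Pi_i$ of degree $n-1$, the {\it focal curve} (see section 2). Let $C_{ij}$ be the irreducible component of $C_i$ through $p_j$.

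\medskip
\noindent{\bf Definition.} {\it A Temple system is {\bf primitive} if, at a general line $\ell$,

(a) no focal curve contains a line;

(b) starting from any pair of indices, and repeatedly replacing a pair $\{i,j\}$ by $\{i,k\}$ with $p_k\in C_{ij}$, one can reach a pair containing any prescribed index.}

\medskip
For $n\ge 3$, a system with irreducible focal curves is primitive. We shall see that the Belyi system of $R$ is primitive if and only if $R$ is {\it indecomposable}, that is, not a composition of two maps of degree greater than one. Our main result is the following.

\begin{theorem}\label{T2}
Let $n\ge4$. A primitive Temple system with analytic flux is either a T-system or genuinely nonlinear in all families. In the second case it is locally equivalent over $\mathbb C$ to a system from the following list.

\medskip\noindent{\bf I.} The Belyi system of an indecomposable Belyi map of degree $n$.

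\medskip\noindent{\bf II.} For prime $n$, the system
\begin{equation}\label{newton}
u^k_t=\bigl(p^{-1/n}u^{k-1}\bigr)_x,\qquad k=1,\dots,n,\qquad u^0=1,
\end{equation}
where $p$ is the coefficient of $S^n$ in $\log(1+u^1S+\dots+u^nS^n)$.

\medskip\noindent All systems in this list are primitive and genuinely nonlinear.
\end{theorem}

Belyi maps correspond to Grothendieck's dessins d'enfants. There are finitely many of each degree, and they are defined over number fields \cite{LZ}. Thus the ten parameters of the case $n=3$ have no analogue for $n\ge4$: primitive genuinely nonlinear Temple systems are rigid. For $n=4$ there are exactly three, with branching data
$(4;\,31;\,211)$, $(31;\,31;\,22)$ and $(31;\,31;\,31)$.

\begin{theorem}\label{T3}
Let $n\ge4$. A real analytic, strictly hyperbolic, primitive, genuinely nonlinear Temple system with $n$ components exists if and only if $n$ is prime. Any such system is locally equivalent over $\mathbb C$ to (\ref{cheb}) or (\ref{power}).
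\end{theorem}

\noindent{\bf Remark.} We do not classify T-systems or imprimitive systems. The latter include the diagonalizable ones and the Belyi systems of decomposable maps.

\medskip
Section 2 shows that the cuspidal edges of a primitive genuinely nonlinear system are conics. Section 3 proves Theorem \ref{T1}. In section 4 the conics define a projective connection, which turns out to be flat. Theorems \ref{T2} and \ref{T3} are proved in section 5. Two computations are given in the Appendix.

\section{Temple systems and their focal curves}

We work over $\mathbb C$, near a general line of the congruence. Let $V=\mathbb C^{n+2}$, so that the congruence is an $n$-dimensional manifold $B$ of two-dimensional subspaces $\ell\subset V$. Points of $P^{n+1}$ are represented by vectors.

We use the dictionary of \cite{AF96}. The eigenvectors of (\ref{cons}) are vector fields $X_1,\dots,X_n$ on $B$. As a map $\ell\to V/\ell$, each $X_i$ has rank one. Its kernel is the focus $p_i$. The foci are distinct and the $n$ images span $V/\ell$. The Temple condition says that the plane $\Pi_i$ spanned by $\ell$ and the image of $X_i$ is constant along $X_i$. In this plane the lines envelop the cuspidal edge $E_i$ traced by $p_i$. The edge is a point exactly when the family is linearly degenerate. Write
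$$[X_i,X_j]=\sum_m c^m_{ij}X_m .$$
The $m$th family has a Riemann invariant if and only if $c^m_{ij}=0$ for all $i,j\ne m$.

\subsection{The focal curve}

Fix $i$. The planes $\Pi=\Pi_i$ form an $(n-1)$-dimensional family. Its tangent space $T\subset{\rm Hom}(\Pi,V/\Pi)$ has the basis $X_j$, $j\ne i$. The focal curve $C_i$ consists of the points $x\in\Pi$ for which the map
$$T\to V/\Pi,\qquad v\mapsto v(x),$$
is singular. For $x\in\ell$ this map is diagonal in the natural bases. Hence $C_i$ has degree $n-1$ and meets $\ell$ transversally at the points $p_j$, $j\ne i$. The kernel at $p_j$ is spanned by $X_j$.

Let $p$ be a general point of $C_{ij}$, let $v$ span its kernel, and put $U=v(\Pi)$. Primes denote derivatives along the curve. At $p=p_j$ we may differentiate along $X_i$, and then, modulo $X_i$,
$$v=X_j,\qquad v'=[X_i,X_j],\qquad v''=[X_i,[X_i,X_j]].$$
Differentiating $v(p)=0$ gives
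\begin{equation}\label{ker}
v(p')=-v'(p),\qquad v''(p)+2v'(p')\in U .
\end{equation}
The space $T(p)$ is a hyperplane in $V/\Pi$. By transversality, it does not contain $v(q)$ if $q$ is off the tangent line at $p$. So $U\cap T(p)=\langle v'(p)\rangle$, and for $\xi\in T$
\begin{equation}\label{crit}
\xi(p)\in U\iff \xi\in\langle v,v'\rangle .
\end{equation}

Suppose that $\langle p,q\rangle\subset\Pi$ is a line of the congruence, with focus $p$ belonging to the $j$th family. Move this line along $X_j$, with parameter $\sigma$. The plane $\Pi$ moves as the graph of a map $\sigma v+\frac12\sigma^2\psi+\dots$ from $\Pi$ to a fixed complement. Here $\psi$ lies in a coset $\psi_v+T$ depending quadratically on $v$. A section $y$ of the moving plane satisfies
$$\ddot y\equiv\psi(y)+2v(\dot y_\Pi)\pmod \Pi,$$
where $\dot y_\Pi$ is the component of $\dot y$ in $\Pi$.

Choose sections $p,q$ of the moving line with $\dot p=\kappa q$, so that $\ddot p\equiv\kappa v(q)$. Both stay in the fixed plane $\Pi_j$, whose image in $V/\Pi$ is $\langle v(q)\rangle$. Therefore
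\begin{equation}\label{psi}
\psi(p)=-\kappa v(q),\qquad \psi(q)\in U .
\end{equation}

\begin{lemma}\label{type}
For $n\geq 3$, the families of a primitive system are either all linearly degenerate or all genuinely nonlinear.
\end{lemma}
{\it Proof:} By (\ref{psi}), $\kappa=0$ if and only if $\psi_v(p)\in T(p)$. This is an algebraic condition on $p\in C_{ij}$. The focus $p_j$ is not constant along $X_i$, since $p_j\ne p_i$. Hence the families $j$ and $k$ are of the same type whenever $p_k\in C_{ij}$. Some two families have the same type. Start from this pair and apply (b). Q.E.D.

\subsection{The cuspidal edges are conics}

Call an ordered pair $(i,j)$ {\it wide} if the fields $X_i$, $X_j$, $[X_i,X_j]$, $[X_i,[X_i,X_j]]$ are linearly independent.

\begin{lemma}\label{conic}
Let all families be genuinely nonlinear. If $(i,j)$ is wide and $C_{ij}$ is not a line, then $E_i$ is a conic and $(j,i)$ is wide.
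\end{lemma}
{\it Proof:} For a general $p\in C_{ij}$ choose $q\in\Pi$ off the tangent line. There are a unique $\kappa\ne0$ and some $\psi_0\in\psi_v+T$ with $\psi_0(p)=-\kappa v(q)$. These data can be chosen algebraically in $p$.

Suppose that the line $\langle p,q+\theta p'\rangle$ belongs to the congruence. By (\ref{ker}), the first equation (\ref{psi}) gives $\psi=\psi_0+\kappa\theta v'$ modulo $v$. The second becomes
\begin{equation}\label{quad}
\psi_0(q)+\theta\bigl(\psi_0(p')+\kappa v'(q)\bigr)+\theta^2\kappa\,v'(p')\in U .
\end{equation}
Since the pair is wide, (\ref{ker}) and (\ref{crit}) show that the leading coefficient is not in $U$. So (\ref{quad}) defines an algebraic curve of pairs (point, line), of degree at most two over $C_{ij}$.

Each line of our rarefaction curve, paired with any of its foci on $C_{ij}$, belongs to this curve. Hence the rarefaction curve is an arc of an irreducible algebraic curve $E^*$ in the dual plane. Consider the incidence curve
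$$\{(p,\ell)\in C_{ij}\times E^*:\ p\in\ell\}.$$
It is reduced. As $C_{ij}$ is not a line, each of its components dominates $E^*$, and so contains one of the arcs just described. Thus the whole incidence curve satisfies (\ref{quad}). Its degree over $C_{ij}$ is $\deg E^*$, so $\deg E^*\le2$. Genuine nonlinearity excludes degree one. Therefore $E_i$ is a conic and (\ref{quad}) has two distinct roots.

Now take $q\in\ell$, so that one root is $\theta=0$. Then the linear coefficient in (\ref{quad}) is not in $U$. Put $X=X_i$, $Y=X_j$, $Z=[X,Y]$, and compute modulo the preimage of $U$ in $V$. For a section $y$ of $\Pi$ we have $Yy\equiv0$ and $Y^2y\equiv\psi_0(y)$. Since $Yp=\kappa q$ and $X(\kappa q)\in\Pi$,
$$\psi_0(p')\equiv Y^2Xp=YX(\kappa q)-YZp\equiv-[Y,Z](p)-\kappa v'(q).$$
So $[Y,Z](p)\notin U$. By (\ref{crit}), the pair $(j,i)$ is wide. Q.E.D.

\begin{proposition}\label{allwide}
In a primitive genuinely nonlinear system with $n\ge4$, all pairs are wide and all cuspidal edges are conics.
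\end{proposition}
{\it Proof:} Suppose that $(i,j)$ is not wide. Then the kernel vector $v$ stays in a fixed two-dimensional subspace of $T$ along the whole of $C_{ij}$. Different foci on $\ell$ have independent kernel vectors, and $C_{ij}$ is not a line. So $C_{ij}$ is a conic, meeting $\ell$ at $p_j$ and one other focus $p_k$. The subspace is $\langle X_j,X_k\rangle$, and $[X_i,X_j]$ is a nonzero multiple of $X_k$ modulo $X_i,X_j$.

By Lemma \ref{conic}, $(j,i)$ is not wide either. So $C_{ji}$ is a conic, and its second focus has the same index $k$. The pairs $(i,k)$ and $(j,k)$ are then not wide, and the argument repeats for them. The moves in (b) therefore never leave $\{i,j,k\}$, which contradicts $n\ge4$. Lemma \ref{conic} gives the last assertion. Q.E.D.

\section{Geometry of the examples}

\subsection{Proof of Theorem \ref{T1}}

Let $V$ be the space of linear forms in $S$ restricted to $\Sigma$. To a point $y$ of the smooth hypersurface (\ref{tri}) attach the line
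\begin{equation}\label{line}
\ell(y)=\langle y,\,Sy\rangle .
\end{equation}
If $0,\infty\in\Sigma$, the point $z=y(\alpha S+\beta)$ has coordinates $z_0=\beta y_0$, $z_\infty=\alpha y_\infty$ and
$$z_a=u^az_0+a\,h\,u^az_\infty .$$
So (\ref{line}) is the congruence of the Belyi system.

For the rest of the proof change the coordinate so that $\infty\notin\Sigma$. We shall use twice that a nonzero rational function of degree at most $n+1$ cannot vanish on $\Sigma$.

Write $R=R_0/R_\infty$ and $R_1=R_\infty-R_0$. The value $\tau=N_0/N_\infty$ differs from $0,1,\infty$. Hence $R(\lambda)=\tau$ has $n$ distinct roots $\lambda_i$, none in $\Sigma$, and
$$(N_0:N_1:N_\infty)=(R_0:R_1:R_\infty)(\lambda_i).$$
Consider the curve
\begin{equation}\label{curve}
y(s)=y\,\frac{S-s}{S-\lambda_i}.
\end{equation}
Along it each $N_\nu$, $\nu=0,1,\infty$, is multiplied by $R_\nu(s)/R_\nu(\lambda_i)$. So the curve stays on (\ref{tri}), and $\tau=R(s)$. With $\tau$ as parameter, its tangent vector is
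$$X_iy=-\frac{b_i\,y}{S-\lambda_i},\qquad b_i=\frac1{R'(\lambda_i)} .$$
The vectors $y$, $Sy$, $y/(S-\lambda_i)$, $i=1,\dots,n$, form a basis of $V$ by the degree count. As a map $\ell\to V/\ell$, the vector $X_i$ has image spanned by $y/(S-\lambda_i)$ and kernel $y(S-\lambda_i)$. This gives the characteristic speeds.

The lines $\ell(y(s))$ lie in the plane of vectors $\frac{y}{S-\lambda_i}F(S)$ with $\deg F\le2$. They are the tangents to the conic $F=(S-s)^2$. Hence the system is of Temple class and genuinely nonlinear.

In the Lie algebra of the torus, $X_i=-b_i/(S-\lambda_i)$ depends only on $\tau$, and $X_i\tau=1$. So $[X_i,X_j]=\frac{d}{d\tau}(X_j-X_i)$, which has double poles at $\lambda_i$ and $\lambda_j$. If $c^m_{ij}=0$ for some $m\ne i,j$, we obtain a nonzero function of degree at most $n+1$ vanishing on $\Sigma$. Hence all these coefficients are nonzero, and there are no Riemann invariants.

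The other foci of $\ell(y(s))$ are the points $F=(S-s)(S-\mu)$ with $R(\mu)=R(s)$. Thus
\begin{equation}\label{darboux}
C_i=\hbox{closure of }\{(S-s)(S-\mu):\ R(s)=R(\mu),\ s\ne\mu\}.
\end{equation}
The conic and the focal curve therefore determine the fibres of $R$. This proves the last assertion. Q.E.D.

\medskip
The components of (\ref{darboux}) correspond to the orbits of the monodromy group of $R$ on unordered pairs of sheets. Each orbit is the edge set of a graph on $n$ vertices. Condition (b) says that all these graphs are connected. For $n\geq3$ it implies (a), since a line corresponds to a graph of valency one. By Higman's criterion \cite[Theorem 3.2A]{DiM}, all the graphs are connected if and only if the monodromy group is primitive. This holds if and only if $R$ is indecomposable.

\medskip
\noindent{\bf Remark.} Two classical ideas enter here. The curves (\ref{curve}) are Abel--Jacobi curves in a generalized Jacobian, as in the Lie--Wirtinger theory of translation hypersurfaces \cite{PP}. The curves (\ref{darboux}) are those of Darboux's extension of Poncelet's porism.

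\subsection{The three special systems}

Example 2 is the Belyi system of the Chebyshev polynomial defined by $R(\sin^2\varphi)=\sin^2n\varphi$. In the positive octant $0<\tau<1$, so all $\lambda_j$ are real.

For Example 3 take $R=(-S)^n$, $y_0=e^{i\phi}$ and $y_\infty=e^{-i\phi}$. At $a=-e^{2\pi ik/n}$ let $y_a$ be a suitable constant multiple of $\rho_k$. Use the real and imaginary parts of $z_0=\bar z_\infty$ as independent variables. Then (\ref{tri}) and (\ref{line}) give (\ref{power}). The foci are real because $|\lambda_j|=1$.

For (\ref{newton}) put $u(S)=1+u^1S+\dots+u^nS^n$. The rarefaction curves are the straight lines
$$u(S)\,\frac{1-S/s}{1-S/\lambda}\pmod{S^{n+1}},\qquad \lambda^{-n}=-np .$$
Indeed, along such a line $p=-s^{-n}/n$, and the derivative of the flux $p^{-1/n}Su(S)$ is a constant multiple of $s^2\,du/ds$. So the system is genuinely nonlinear, the edges are conics, and the focal curves are (\ref{darboux}) with $R=S^n$.

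Chebyshev polynomials and powers are indecomposable exactly when $n$ is prime.

\section{The connection defined by the conics}

From now on the system is primitive and genuinely nonlinear, and $n\geq4$.

\subsection{Notation}

Identify $\Pi_i$ with the space of quadratic polynomials in $S$, so that $E_i$ consists of the squares. The tangent lines are
$$\ell_s=\{(S-s)(S-\mu):\ \mu\in P^1\}.$$
The second tangent through the point $\mu$ of $\ell_s$ is $\ell_\mu$. Declare the coordinate $\mu$ to be parallel along $X_i$. Doing this for all $i$ defines a projective connection $\nabla$ on the lines of the congruence.

Let $w^0,w^1$ be a frame of $\ell$ and put $w(\mu)=w^1-\mu w^0$. Write $p_j=w(\lambda_j)$ and
$$b_{ij}=\nabla_{X_i}\lambda_j .$$
Then $b_{ii}\ne0$. Also $b_{ij}\ne0$ for $j\ne i$, since otherwise $C_{ij}$ would be a line $\ell_\mu$.

At any given line we can choose the first derivatives of the frame so that, for every $i$, in the above model of $\Pi_i$,
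\begin{equation}\label{adapted}
w(\mu)=(S-\lambda_i)(S-\mu),\qquad (X_iw)(\mu)=-b_{ii}(S-\mu).
\end{equation}
We call such a frame {\it adapted} at this line. In it $b_{ij}=X_i\lambda_j$ at that line.

Put $e_i=X_iw^0$. Modulo $\ell$ we have $(X_iw)(\mu)\equiv(\lambda_i-\mu)e_i$. Define $\Gamma^m_{ji}$ by
$$X_je_i\equiv\sum_m\Gamma^m_{ji}e_m\pmod\ell .$$
The Temple condition gives $\Gamma^m_{ii}=0$ for $m\ne i$. Apply $[X_j,X_i]$ to $w(\mu)$. For distinct $i,j,m$ this gives
\begin{equation}\label{adef}
c^m_{ji}=\Gamma^m_{ji}-\Gamma^m_{ij},\qquad
a^m_{ij}:=(\lambda_i-\lambda_m)\Gamma^m_{ji}=a^m_{ji}.
\end{equation}
The quantity $a^m_{ij}$ is the $e_m$-component of $X_jX_ip_m$. Like $b_{im}$, it transforms as a tangent vector to $\ell$ at $p_m$ under changes of frame.

In an adapted frame the point $x=(S-s)(S-\mu)$ of $\Pi_i$ equals
$$w(\mu)-(s-\lambda_i)w^0-(s-\lambda_i)(\mu-\lambda_i)e_i/b_{ii}.$$
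Write the map $v\mapsto v(x)$ in the bases $X_j$ and $e_m$, and multiply its $m$th row by $\lambda_m-\lambda_i$. The result is
\begin{equation}\label{M}
M(s,\mu)=(\Lambda-s)(\Lambda-\mu)+\frac{(s-\lambda_i)(\mu-\lambda_i)}{b_{ii}}\,A^{(i)} .
\end{equation}
Here $\Lambda={\rm diag}(\lambda_m)_{m\ne i}$. The entry of $A^{(i)}$ in row $m$ and column $j\ne m$ is $a^m_{ij}$, and its diagonal entries are $(\lambda_i-\lambda_j)\Gamma^j_{ji}-b_{ii}$. The curve $\det M=0$ has slope $d\mu/ds=b_{ij}/b_{ii}$ at $(\lambda_i,\lambda_j)$. Hence the diagonal entries equal $b_{ij}$, and
\begin{equation}\label{Gjj}
\Gamma^j_{ji}=\frac{b_{ii}+b_{ij}}{\lambda_i-\lambda_j}.
\end{equation}

\subsection{A closure theorem}

Extend the congruence by taking all tangents to the conics $E_i$. Along each such conic, the other foci, the fields $X_j$ and all their derivatives are algebraic functions. By analytic continuation, near a general tangent the extension is again a genuinely nonlinear Temple congruence whose cuspidal edges are conics.

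For $x\in\ell$ let $\ell_i(x)$ be the second tangent from $x$ to $E_i$. This line lies in $n-1$ further planes of the congruence, one for each point of $\ell_i(x)\cap C_i$. In each of these planes draw the second tangent from $x$ to its conic. Let ${\cal N}_i(x)$ be the set of lines so obtained. Let ${\cal N}_{ij}(x)$ be the subset coming from the points of $C_{ij}$. These lines are algebraic functions of $x$.

\begin{lemma}\label{closure}
The set ${\cal N}_i(x)$ does not depend on $i$.
\end{lemma}
{\it Proof:} Let $\pi$ be the map $(\ell,x)\mapsto x$ on the manifold of pairs with $x\in\ell$. At $(\ell,p_i)$ its Jacobian has a simple zero. By genuine nonlinearity, the kernel of $d\pi$ is transversal to the critical locus. So $\pi$ has a fold there, and its covering involution is $(\ell,x)\mapsto(\ell_i(x),x)$.

Let $j\ne i$. The map $\Theta(\ell,x)=(\ell_j(x),x)$ satisfies $\pi\Theta=\pi$. It is a local isomorphism near $(\ell,p_i)$, because $p_i\notin E_j$. Therefore $\pi$ also has a fold at $\Theta(\ell,p_i)$, and $\Theta$ conjugates the two involutions. For $x$ near $p_i$ this says that the following two lines coincide:

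-- the second tangent from $x$ in the plane $\Pi_j$ of the line $\ell_i(x)$;

-- the second tangent from $x$ in the plane through $\ell_j(x)$ whose focus is close to $p_i$.

The first line is in ${\cal N}_{ij}(x)$ and the second is in ${\cal N}_{ji}(x)$.

The lines of ${\cal N}_{ij}$ are parametrized by the curve of pairs $(s,\mu)$ with $(S-s)(S-\mu)\in C_{ij}$, where $x=w(s)$. This curve is irreducible, or has two components exchanged by $s\leftrightarrow\mu$. We have shown that the branches of ${\cal N}_{ij}$ and ${\cal N}_{ji}$ at $(\lambda_i,\lambda_j)$ coincide. Exchanging $i$ and $j$ gives the same at $(\lambda_j,\lambda_i)$. These two branches meet all components, so ${\cal N}_{ij}={\cal N}_{ji}$.

By definition ${\cal N}_{ij}={\cal N}_{ik}$ if $p_k\in C_{ij}$. So the moves in (b) do not change ${\cal N}_{ij}$. By primitivity, ${\cal N}_{ij}\subset{\cal N}_m$ for every $m$. Q.E.D.

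\begin{proposition}\label{rankone}
The fields $X_i$ can be rescaled so that, for some nonzero functions $b_m$,
\begin{equation}\label{rk1}
b_{im}=b_m\ \hbox{ for all } i,m,\qquad a^m_{ij}=b_m\ \hbox{ for distinct } i,j,m .
\end{equation}
\end{proposition}
{\it Proof:} Let $i,j,m$ be distinct and take $x=p_m$. Since $b_{im},b_{jm}\ne0$, the lines $\ell_i(x)$ and $\ell_j(x)$ are general tangents of their conics. So ${\cal N}_i$ and ${\cal N}_j$ are regular at $x$. The point $x$ is a focus of $\ell_j(x)$, and therefore $\ell_j(x)\in{\cal N}_j(x)={\cal N}_i(x)$. Thus $\ell_i(x)$ and $\ell_j(x)$ span a plane $\Pi'$ of the congruence. These two lines are distinct, so the focus $p'$ on $\ell_i(x)$ belonging to $\Pi'$ differs from $x$. We use this plane twice.

\medskip
{\it Step 1: $A^{(i)}$ has rank one.} In $\Pi_i$ the point $x$ has coordinates $(\lambda_m,\lambda_i)$, and $p'$ has coordinates $(\lambda_m,\mu')$ with $\mu'\ne\lambda_i$. We may assume $\mu'$ finite. Let $\xi$ span the kernel of $M(\lambda_m,\mu')$. The image of $\Pi'$ in $V/\Pi_i$ is spanned by $\xi(x)$. It is also spanned by $e_j$, since $\ell_j(x)\subset\Pi_j$. The matrix $M(\lambda_m,\lambda_i)$ is diagonal with kernel $X_m$, so we may take $\xi=X_j+cX_m$.

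Now $M(\lambda_m,\mu')\xi=0$ shows that column $j$ of $A^{(i)}$ equals $-c$ times column $m$, except possibly in row $j$. Likewise, column $m$ equals $-c'$ times column $j$, except possibly in row $m$.

The two columns cannot both vanish identically outside the rows $j,m$. Otherwise $[X_i,\cdot]$ would preserve $\langle X_i,X_j,X_m\rangle$ by (\ref{adef}), and $(i,j)$ would not be wide. Hence $cc'=1$ and the columns are proportional. So $A^{(i)}$ has rank one. Its diagonal entries are nonzero, and therefore all its entries are nonzero.

\medskip
{\it Step 2: the second fundamental form.} The focus $p_m$ sweeps out a hypersurface. Its second fundamental form is the $e_m$-component of the second derivatives of $p_m$. In an adapted frame $X_mp_m=-2b_{mm}w^0$, and for distinct $i,j,m$
$$II(X_m,X_m)=-2b_{mm},\qquad II(X_i,X_m)=II(X_i,X_i)=0,\qquad II(X_i,X_j)=a^m_{ij}.$$
In particular, $II$ is degenerate on each plane $\Pi_k$, $k\neq m$.

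Near $x$ this hypersurface is swept out by the curves $C_i$. So it is also the focal hypersurface of $\ell_i(x)$ at $x$, and $II$ is degenerate on $\Pi'$.

By (\ref{adapted}), the field $Y_i=X_i-\frac{b_{im}}{2b_{mm}}X_m$ moves $p_m$ in the direction of $\ell_i(x)$. We have
$$II(Y_i,Y_i)=-\frac{b_{im}^2}{2b_{mm}},\qquad II(Y_i,Y_j)=a^m_{ij}-\frac{b_{im}b_{jm}}{2b_{mm}} .$$
Degeneracy on $\langle Y_i,Y_j\rangle$ means that $a^m_{ij}$ is either $0$ or $b_{im}b_{jm}/b_{mm}$. Step 1 excludes the first value.

\medskip
Thus $A^{(i)}$ is obtained from the matrix $(b_{jm})_{j,m\ne i}$ by rescaling rows. Since $n\ge4$, every principal $3\times3$ submatrix of $(b_{jm})$ has rank one. All entries are nonzero, so the whole matrix has rank one. Rescaling the $X_i$ gives (\ref{rk1}). Q.E.D.

\subsection{Flatness}

\begin{proposition}\label{flat}
The connection $\nabla$ is flat. In a parallel coordinate there is a fixed rational function $R$ of degree $n$ such that the $\lambda_m$ are the roots of $R(\lambda)=\tau$, for a function $\tau$ on $B$. After a common rescaling of the fields, $X_i\tau=1$ and $b_m=1/R'(\lambda_m)$. The focal curves are (\ref{darboux}).
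\end{proposition}
{\it Proof:} By (\ref{M}) and (\ref{rk1}), the equation of $C_i$ is
$$\sum_{m=1}^n\frac{b_m}{(\lambda_m-s)(\lambda_m-\mu)}=0 .$$
Equivalently,
$$\frac{F(s)-F(\mu)}{s-\mu}=0,\qquad F(S)=\sum_{m=1}^n\frac{b_m}{S-\lambda_m}.$$
The fibres of $F$ form a pencil of divisors of degree $n$ on $\ell$. This pencil is the same for all $i$, and the foci form one of its members. It is determined by $E_i$ and $C_i$, so it is parallel along $X_i$. Hence it is parallel for $\nabla$.

Fix $j\ne k$. The curvature of $\nabla$ on $X_k,X_j$ is a projective vector field $K$ on $\ell$, and its flow preserves the pencil. So $K$ descends to the target of $1/F$. The derivative of $1/F$ at $\lambda_m$ is $1/b_m$. Therefore $K(\lambda_m)/b_m$ does not depend on $m$.

On the other hand, section 6.1 shows that
\begin{equation}\label{anti}
K(\lambda_m)/b_m=-K(\lambda_i)/b_i\qquad\hbox{for distinct } i,j,k,m .
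\end{equation}
So $K$ vanishes at all $n$ foci, and $K=0$.

Let $R$ define the pencil in a parallel coordinate, and put $\tau=R(\lambda_m)$. Then $X_i\tau=R'(\lambda_m)b_m$ is nonzero and independent of $i$. A common rescaling makes it equal to one and preserves (\ref{rk1}). Q.E.D.

\section{Proof of the classification}

\subsection{Proof of Theorem \ref{T2}}

By Lemma \ref{type} and section 3, it remains to identify a primitive genuinely nonlinear system. Use the parallel coordinate of Proposition \ref{flat}. Along $X_j$ the frame is a scalar multiple of the model frame $(S-\lambda_j)(S-\mu)$. Let $\nu_j$ be the logarithmic derivative of this scalar along $X_j$, and put $D_j=X_j-\nu_j$.

Let $\varphi_j=1/(S-\lambda_j)$, and let ${\cal R}$ be the span of $1,S,\varphi_1,\dots,\varphi_n$. Define an isomorphism $\ev:{\cal R}\to V$, depending on the point of $B$, by
$$\ev(1)=w^0,\qquad \ev(S)=w^1,\qquad \ev(\varphi_j)=-D_jw^0/b_j .$$
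On functions of $S$ with coefficients depending on the point of $B$, introduce
$$L_j=X_j-b_j\varphi_j .$$
The model of $\Pi_j$ shows that $D_j\ev(\varphi)=\ev(L_j\varphi)$ for $\varphi=1,S,\varphi_j$. Note that $L_j\varphi_j=0$.

For $i\ne j$ define a rational function $g_{ji}(S)$ by
$$D_j\ev(\varphi_i)=\ev\bigl(L_j\varphi_i-g_{ji}\varphi_i/b_i\bigr).$$
The coefficient of $\ev(\varphi_m)$ on the left is $\Gamma^m_{ji}b_m/b_i$ for $m\ne i$. So (\ref{adef}), (\ref{Gjj}) and (\ref{rk1}) give
\begin{equation}\label{g}
g_{ji}=\gamma+q_{ji},\qquad \gamma=\sum_m b_m^2\varphi_m ,
\end{equation}
where $q_{ji}$ is a polynomial of degree at most two. For any $\varphi\in{\cal R}$ with residues $r_l$ at $\lambda_l$, we have
\begin{equation}\label{rule}
D_j\ev(\varphi)=\ev\Bigl(L_j\varphi-\sum_{l\ne j}\frac{r_l}{b_l}\,g_{jl}\varphi_l\Bigr).
\end{equation}

The compatibility conditions of (\ref{rule}) are solved in section 6.2. They imply that all $g_{ji}$ equal one function $g$, and that
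\begin{equation}\label{Xg}
X_ig=\Bigl(\beta+\sum_l b_l\varphi_l\Bigr)g
\end{equation}
with $\beta$ independent of $S$. Put $\Delta=\prod_l(S-\lambda_l)$. Then $X_i(\Delta g)=\beta\,\Delta g$. Hence $\Delta g$ is a scalar multiple of a polynomial $Q(S)$ with constant coefficients. We regard $Q$ as a binary form of degree $n+2$.

\medskip
{\it The function $R$ has at most three critical values.} Write $R=R_0/R_\infty$ in lowest terms. By (\ref{g}), $Q(\lambda_m)$ is proportional to $b_m^2\Delta'(\lambda_m)$. This is in turn proportional to $R_\infty(\lambda_m)/R'(\lambda_m)$. Both factors of proportionality are independent of $m$. So $QR'/R_\infty$ is constant on the fibres of $R$, and is a rational function of $R$. Comparing poles, we get an identity of binary forms of degree $3n$:
\begin{equation}\label{cubic}
Q\cdot(R_0'R_\infty-R_0R_\infty')=c(R_0,R_\infty),
\end{equation}
where $c$ is a nonzero cubic form. Every critical value of $R$ is a root of $c$.

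\medskip
{\it The congruence has the form (\ref{line}).} Regard the elements of ${\cal R}$ as sections of ${\cal O}(1)$ with at most simple poles at the $\lambda_l$. The form $Q$ does not vanish at these points. Restriction to the divisor $Q=0$ maps ${\cal R}$ isomorphically onto the space $V_Q$ of sections of ${\cal O}(1)$ over this divisor. It also kills the terms $g\varphi_l$ in (\ref{rule}). So if $\ev(\varphi)$ is a constant vector, then
$$X_j\varphi=(b_j\varphi_j-\nu_j)\varphi\qquad\hbox{on } Q=0 .$$
Take such a $\varphi$ that generates $V_Q$ as a module. Dividing a constant generator by it, we obtain an invertible function $y$ on the divisor with
\begin{equation}\label{y}
X_j\log y=\nu_j-\frac{b_j}{S-\lambda_j}.
\end{equation}
The map $\ev(\varphi)\mapsto y\varphi$ is then a constant isomorphism $V\to V_Q$. It takes $\ell$ to $\langle y,Sy\rangle$. Under a change of the coordinate $S$, equation (\ref{y}) changes only in its scalar term.

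\medskip
{\it Case I: the roots of $c$ are distinct.} Move them to $0,1,\infty$. Then $R$ is a Belyi map, and (\ref{cubic}) shows that $Q=0$ is the reduced divisor $\Sigma$. By (\ref{y}),
$$X_j\log\frac{N_0}{N_\infty}=\frac{b_jR'(\lambda_j)}{R(\lambda_j)}=X_j\log\tau,\qquad
X_j\log\frac{N_1}{N_\infty}=X_j\log(1-\tau).$$
After a constant rescaling of the coordinates $y_a$, we have $N_0/N_\infty=\tau$ and $N_1/N_\infty=1-\tau$. This is (\ref{tri}). So $B$ is an open part of the congruence of the Belyi system.

\medskip
{\it Case II: $c$ has a multiple root.} Then $R$ has exactly two critical values. We may assume that $R=S^n$ and $c=R_0^2R_\infty$. The divisor $Q=0$ is $(n+1)\cdot0+\infty$. Write
$$y=\bigl(y_0(1+u^1S+\dots+u^nS^n),\ y_\infty\bigr).$$
Comparing the coefficients of $S^0$ and $S^n$ in (\ref{y}) shows that $y_0/(y_\infty\lambda_j)$ and $p+\lambda_j^{-n}/n$ are constant. Multiplying $y$ by a constant invertible function, we arrange that the second constant is zero and that $y_0/y_\infty=p^{-1/n}$. The line $\langle y,Sy\rangle$ is then
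$$z_k=u^kz_0+p^{-1/n}u^{k-1}z_\infty .$$
This is the congruence of (\ref{newton}).

\medskip
In both cases the focal curves are (\ref{darboux}). By section 3, primitivity forces $R$ to be indecomposable. Q.E.D.

\subsection{Proof of Theorem \ref{T3}}

For prime $n$, the systems (\ref{cheb}) and (\ref{power}) have the required properties by section 3.

Conversely, for a real strictly hyperbolic system all the above constructions are real. So $R$ and $c$ may be taken real, and the fibres of $R$ over some real interval consist of real points. This remains true over the whole component $J$ of $\mathbb RP^1\setminus\{c=0\}$ containing that interval.

Suppose first that all roots of $c$ are real. Case II is impossible, because $R$ would be a real form of $S^n$ with real critical points, and its general fibres would not be real. In case I we may take $J=(0,1)$. The dessin $R^{-1}[0,1]$ is a connected graph with $n$ edges lying in $\mathbb RP^1$. So it is a path or a cycle. A Belyi map is determined by its dessin \cite{LZ}. The path gives the Chebyshev polynomial. The cycle gives $S^{n/2}+S^{-n/2}$, which is decomposable.

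Suppose now that $c$ has two nonreal conjugate roots. We are then in case I, and $J$ is the complement of one point. The preimages of this point are real by continuity. They are not critical, since near a real critical point some real values have nonreal preimages. So $R$ has two critical values and is a power map.

In both remaining cases indecomposability means that $n$ is prime. Q.E.D.

\section{Appendix}

\subsection{Proof of (\ref{anti})}

Let $i,j,k,m$ be distinct. Use a frame adapted at the given line, and write $\lambda_{im}=\lambda_i-\lambda_m$. Up to a sign convention,
$$K(\lambda_m)=X_kb_m-X_jb_m-b_m\sum_lc^l_{kj}.$$
The $e_m$-component of $[X_k,X_j]e_i=\sum_l c^l_{kj}X_le_i$ is
$$X_k\Gamma^m_{ji}-X_j\Gamma^m_{ki}+\sum_l\bigl(\Gamma^l_{ji}\Gamma^m_{kl}-\Gamma^l_{ki}\Gamma^m_{jl}\bigr)=\sum_lc^l_{kj}\Gamma^m_{li}.$$
Substitute the following values, valid for distinct indices:
$$\Gamma^m_{ji}=\frac{b_m}{\lambda_{im}},\qquad \Gamma^j_{ji}=\frac{b_i+b_j}{\lambda_{ij}},\qquad
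\Gamma^m_{ii}=0,\qquad c^l_{kj}=\frac{b_l}{\lambda_{jl}}-\frac{b_l}{\lambda_{kl}} .$$
The first holds identically, so it may be differentiated. At the given line $X_k\lambda_{im}=X_j\lambda_{im}$. On the left, the terms with $l\notin\{i,j,k,m\}$ cancel. After multiplication by $\lambda_{im}/b_m$, the terms proportional to $b_i$ cancel as well. What remains is
$$\frac{K(\lambda_m)}{b_m}=(\Gamma^i_{ki}-\Gamma^i_{ji})-(\Gamma^m_{km}-\Gamma^m_{jm})
-b_j\Bigl(\frac1{\lambda_{ij}}-\frac1{\lambda_{mj}}\Bigr)
+b_k\Bigl(\frac1{\lambda_{ik}}-\frac1{\lambda_{mk}}\Bigr).$$
The right-hand side changes sign when $i$ and $m$ are exchanged. Q.E.D.

\subsection{The compatibility conditions of (\ref{rule})}

Recall that $\lambda_m$ and $b_m$ depend only on $\tau$, and that $X_i\tau=1$. A dot denotes $d/d\tau$. Define scalars $F_{ij}$ and rational functions $\Omega_{ij}(S)$ by
$$[D_i,D_j]=\sum_lc^l_{ij}D_l+F_{ij},\qquad [L_i,L_j]=\sum_lc^l_{ij}L_l+F_{ij}+\Omega_{ij}.$$
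Apply the first identity to $\ev(\varphi)$, where $\varphi$ is a linear polynomial with constant coefficients. By (\ref{rule}),
$$\Omega_{ij}\varphi=\varphi(\lambda_i)g_{ji}\varphi_i-\varphi(\lambda_j)g_{ij}\varphi_j .$$
At a given point of $B$ take $\varphi=S-\lambda_i$, and then $\varphi=S-\lambda_j$. This gives
$$g_{ij}=g_{ji},\qquad \Omega_{ij}=g_{ij}(\varphi_i-\varphi_j).$$

Next apply the identity to $\ev(\varphi_i)$, using $L_i\varphi_i=0$. Let $r_l$ be the residues of $L_j\varphi_i-g_{ij}\varphi_i/b_i$. We get
$$\Omega_{ij}\varphi_i-X_i\Bigl(\frac{g_{ij}}{b_i}\Bigr)\varphi_i-\sum_{l\ne i}\frac{r_l}{b_l}g_{il}\varphi_l+\sum_{l\ne i}\frac{c^l_{ij}}{b_i}g_{il}\varphi_i=0 .$$
For $l\ne i$,
$$-\frac{b_ir_l}{b_l}=\frac{b_l+\delta_{lj}b_i}{\lambda_l-\lambda_i},\qquad
\frac{\varphi_l}{(\lambda_l-\lambda_i)\varphi_i}=\varphi_l+\frac1{\lambda_l-\lambda_i}.$$
Multiplying by $b_i/\varphi_i$, we obtain
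\begin{equation}\label{star}
X_ig_{ij}=b_i\varphi_ig_{ij}+\sum_{l\ne i}b_l\varphi_lg_{il}+\sum_{l\ne i}\beta^l_{ij}g_{il},
\end{equation}
where the $\beta^l_{ij}$ do not depend on $S$. Put $\beta_{ij}=\sum_l\beta^l_{ij}$.

Let $Z_m$ be the residue at $\lambda_m$ of $\dot\gamma-\gamma\sum_lb_l\varphi_l$. Substituting (\ref{g}) into (\ref{star}) and taking residues gives
$$Z_m=b_mq_{im}(\lambda_m)+\beta_{ij}b_m^2\quad(m\ne i),\qquad
Z_i=b_iq_{ij}(\lambda_i)+\beta_{ij}b_i^2 .$$
The first equation shows that $\beta_{ij}=\beta_i$ does not depend on $j$. Written for the family $j$ with $m=i$, it reads $Z_i=b_iq_{ji}(\lambda_i)+\beta_jb_i^2$. Since $q_{ij}=q_{ji}$, comparison with the second equation gives $\beta_i=\beta_j=\beta$. Hence $q_{ij}(\lambda_i)$ does not depend on $j$.

Let $\chi=q_{ij}-q_{ik}$, so that $\chi(\lambda_i)=0$ identically on $B$. Subtracting two equations (\ref{star}) gives
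$$X_i\chi=b_i\varphi_i\chi+\sum_{l\neq i}(\beta^l_{ij}-\beta^l_{ik})\,q_{il}.$$
Evaluate at $S=\lambda_i$. The sum vanishes, because its coefficients add up to zero and the values $q_{il}(\lambda_i)$ are equal. The left-hand side is $-b_i\chi'(\lambda_i)$, and the first term on the right is $b_i\chi'(\lambda_i)$. So $\chi'(\lambda_i)=0$, and $\chi$ is a multiple of $(S-\lambda_i)^2$.

Finally,
$$(q_{ij}-q_{ik})+(q_{jk}-q_{ji})+(q_{ki}-q_{kj})=0 .$$
The squares $(S-\lambda_i)^2$, $(S-\lambda_j)^2$, $(S-\lambda_k)^2$ are linearly independent, so each of the three differences vanishes. Thus all $g_{ij}$ coincide, and (\ref{star}) becomes (\ref{Xg}). Q.E.D.

\end{document}
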